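\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb Z_{\geq 0}}
\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Vc}{\mathcal V}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[Discrete ensembles: a short proof]
{A Short Proof of the Borodin--Strahov Formulae for Discrete Symplectic and Orthogonal Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Strahov \cite{BS} wrote the correlation kernels of discrete
symplectic and orthogonal ensembles through orthogonal polynomials, for
weights $w$ such that $w(x-1)/w(x)$ is rational. They also evaluated these
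kernels for the Meixner and Charlier weights. We prove both the general and
the explicit formulae by elementary linear algebra and the
Christoffel--Darboux formula. The invertibility hypotheses of the original
theorems turn out to hold automatically.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The problem considered here is the inversion of two antisymmetric matrices.
A weight $w$ on $\Zp$ determines a difference operator $D$, its inverse
$\epsilon$, and a Christoffel--Darboux projection $K_N$ of rank $2N$. The
correlation kernels of the discrete symplectic and orthogonal ensembles are
built from the inverses $S_{N4}$ and $S_{N1}$ of $K_NDK_N$ and
$K_N\epsilon K_N$. One wants formulae for these inverses in which the number
of terms stays bounded as $N$ grows.

For continuous ensembles the reduction to such matrices is due to Tracy and
Widom \cite{TW}, and Widom \cite{W} inverted them for rational $w'/w$. His
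formulae underlie the universality theorems of Deift and Gioev \cite{DG}.
The discrete problem was solved by Borodin and Strahov \cite{BS}, whose
motivation came from $z$-measures on partitions. They showed that $S_{N4}$
and $S_{N1}$ differ from $\epsilon K_N$ and $DK_N$ by explicit operators of
bounded rank, and they computed the rank one corrections for the Meixner and
Charlier weights. That computation passes through a discrete
Riemann--Hilbert problem, a system of difference equations, the Rodrigues
formula, and a $4\times4$ change of basis with hypergeometric coefficients.

For classical weights there is a second method, that of Adler, Forrester,
Nagao and van Moerbeke \cite{AFNM}. One constructs the skew-orthogonal
polynomials from the orthogonal polynomials of a related weight, and then
sums the kernel. Forrester and Li \cite{FL} carried this out for discrete
symplectic ensembles, and Li, Shen, Yu and Forrester \cite{LSYF} for
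orthogonal ensembles on exponential lattices. These papers do not treat
general rational $w(x-1)/w(x)$.

We prove the theorems of \cite[Sections 2 and 3]{BS} for both ensembles at
once. Apart from the standard preliminaries of Section \ref{SecKernels}, the
proof consists of four observations.
\begin{enumerate}
\item The general formulae are rearrangements of the equation that defines
the inverse, namely \eqref{key} below.
\item The operator $D$ takes $d_2(x+1)q(x)\sqrt{w(x)}$ to a polynomial times
$\sqrt w$, where $q$ is any polynomial and $d_2$ is the denominator of
$w(x-1)/w(x)$. This bounds both ranks.
\item An antisymmetric matrix of rank at most one is zero. So in the rank one
case $K_NDK_N$ and $K_N\epsilon K_N$ are inverse to each other.
\item For the Meixner weight, the only infinite sums that occur are evaluated
by the identity $(\varphi_k,D\varphi_k)=0$, where $\varphi_k$ are the
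orthonormal functions.
\end{enumerate}
The first three replace Sections 7--10 of \cite{BS}. The fourth gives the
largest saving, since it replaces Sections 11--14. All that we use about the
orthonormal Meixner polynomials is their leading coefficients and their
values at two points. No skew-orthogonal polynomials appear.

Several ingredients are known. Section \ref{SecKernels} follows de Bruijn
\cite{dB}, Tracy and Widom \cite{TW}, and \cite[Sections 5 and 6]{BS}; it is
included so that no result of \cite{BS} has to be quoted. Relation
\eqref{product} is Widom's, and the continuous version of the resulting
determinant formula goes back to Stojanovic, see Kriecherbauer and Shcherbina
\cite[Section 3]{KS}. The subspace in (2) is described by vanishing
conditions in \cite[Section 8]{BS}. Antisymmetry is used in other ways in
\cite[Section 4]{W} and in \cite{AFNM,FL}, where it makes an operator
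tridiagonal with zero diagonal. Tierz \cite{T} takes $K_N\epsilon K_N$ as the
definition of the symplectic kernel for classical weights; by (3), this
operator does equal $S_{N4}$ in the Meixner and Charlier cases.

We do not revisit the applications in \cite{BS} to $z$-measures and to limit
transitions. Numbered references to \cite{BS} are to its arXiv version.

\section{Main results in the symplectic case}\label{SecSympl}
Let $w$ be a positive function on $\Zp$. Put $r(0)=0$, and assume throughout
that
\begin{equation}\label{r}
r(x):=\frac{w(x-1)}{w(x)}=\frac{d_1(x)}{d_2(x)}\quad(x\geq1),\qquad
\lim_{x\to\infty}r(x)\in(1,+\infty],
\end{equation}
where $d_1,d_2$ are real polynomials. This is the standing assumption of
\cite{BS}. It implies that $\deg d_1\geq\deg d_2$ and that $w$ decays at
least exponentially.

\begin{defn}
The \emph{discrete symplectic ensemble} gives a configuration
$x_1<\dots<x_N$ in $\Zp$ the probability
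$$
Z_{N4}^{-1}\prod_{i=1}^Nw(x_i)\prod_{i<j}(x_i-x_j)^2\bigl((x_i-x_j)^2-1\bigr).
$$
\end{defn}

\begin{defn}
A $2\times2$ matrix kernel $\mathbb K$ is a \emph{correlation kernel} of a
random configuration $\{x_i\}$ if
$\bigl(\E\prod_i(1+\zeta(x_i))\bigr)^2=\det(I+\zeta\mathbb K)$ for every
finitely supported function $\zeta$.
\end{defn}

Let $\Pc$ be the space of functions on $\Zp$ of at most polynomial growth,
and $\Rc$ the space of those decaying faster than any power. We write
$(u,v)=\sum_xu(x)v(x)$, identify operators with their kernels, and denote the
kernel $u(x)v(y)$ by $u\otimes v$. Let $p_k$ be the orthonormal polynomials
of $w$, and set
$$
\varphi_k=p_k\sqrt w\in\Rc,\qquad
K_N=\sum_{k=0}^{2N-1}\varphi_k\otimes\varphi_k .
$$
The range and the null space of $K_N$ in $\Pc$ are denoted by $\Hc_N$ and
$\Hc_N^\perp$.

Let $D_+(x,y)=\sqrt{r(y)}\,\delta_{x+1,y}$, let $D_-$ be its transpose, and
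let $D=D_+-D_-$. For a polynomial $p$ we then have
\begin{equation}\label{Dp}
D(p\sqrt w)(x)=\bigl[p(x+1)-r(x)p(x-1)\bigr]\sqrt{w(x)},\qquad x\in\Zp.
\end{equation}
Let $\epsilon$ be the antisymmetric kernel whose nonzero entries above the
diagonal are
\begin{equation}\label{eps}
\epsilon(x,y)=-\sqrt{\frac{r(x+2)r(x+4)\cdots r(y-1)}{r(x+1)r(x+3)\cdots r(y)}},
\qquad x<y,\ x\text{ even},\ y\text{ odd}.
\end{equation}
This is the operator $\epsilon$ of \cite{BS}, written in terms of $r$.
Finally, let $\Phi=[\varphi_k(x)]$ be the matrix with rows $x\in\Zp$ and
columns $k=0,\dots,2N-1$.

\begin{prop}\label{M4}
The matrix $M^{(4)}=\Phi^tD\Phi$ has positive determinant.
\end{prop}

We may therefore define $S_{N4}=\Phi(M^{(4)})^{-1}\Phi^t$. The proofs of this
and the following statements begin in Section \ref{SecKernels}.

\begin{thm}\label{K4}
The discrete symplectic ensemble has the correlation kernel
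$$
K_{N4}=\begin{bmatrix}D_+S_{N4}&-D_+S_{N4}D_-\\ S_{N4}&-S_{N4}D_-\end{bmatrix}.
$$
\end{thm}

The next two statements are Theorems 2.6 and 2.7 of \cite{BS}.

\begin{thm}\label{Gen4}
The operator $I-[D,K_N]K_N\epsilon$ is invertible on $\Hc_N+D\Hc_N$, and
$$
DS_{N4}=\bigl(I_{\Hc_N+D\Hc_N}-[D,K_N]K_N\epsilon\bigr)^{-1}K_N.
$$
\end{thm}

\begin{thm}\label{Rat4}
Suppose that $d_1(0)=0$. Then, for some $n\leq\deg d_1$,
$$
[D,K_N]K_N=\sum_{i=1}^n\tilde\psi_i\otimes\psi_i,\qquad
\psi_i\in\Hc_N,\quad\tilde\psi_i\in\Hc_N^\perp\cap\Rc .
$$
For any such decomposition the matrix
$T_{ij}=\delta_{ij}+(\epsilon\psi_i,\tilde\psi_j)$ is invertible, and
$$
S_{N4}=\epsilon K_N-\sum_{i,j=1}^n(T^{-1})_{ij}\,
(\epsilon\tilde\psi_i)\otimes(K_N\epsilon\psi_j).
$$
\end{thm}

The bound $\deg d_1$ is the number of zeros of $d_2$ plus the order of $r$ at
infinity, as in \cite{BS}. Two further hypotheses made there, that $T$ is
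invertible and that $d_2(0)\neq0$, are not needed. In particular, one can
always achieve $d_1(0)=0$ by multiplying $d_1$ and $d_2$ by $x$.

\begin{cor}\label{One4}
Suppose that $[D,K_N]K_N=\lambda\,\psi_2\otimes\psi_1$, where
$\psi_1\in\Hc_N$ and $\psi_2\in\Hc_N^\perp\cap\Rc$. Then
$$
S_{N4}=K_N\epsilon K_N=\epsilon K_N-\lambda\,(\epsilon\psi_2)\otimes(\epsilon\psi_1).
$$
\end{cor}

The hypothesis $[D,K_N]=\lambda(\psi_1\otimes\psi_2+\psi_2\otimes\psi_1)$ of
\cite[Corollary 2.8]{BS} gives ours on multiplication by $K_N$.

In the two classical cases we fix the signs by $p_k(0)>0$. If $\gamma_k$ is
the leading coefficient of $p_k$ and $\kappa=\gamma_{2N-1}/\gamma_{2N}$, the
Christoffel--Darboux formula reads
\begin{equation}\label{CD}
(x-y)\sum_{k=0}^{2N-1}p_k(x)p_k(y)
=\kappa\bigl(p_{2N}(x)p_{2N-1}(y)-p_{2N-1}(x)p_{2N}(y)\bigr).
\end{equation}

\begin{thm}\label{Cl4}
a) Let $w(x)=(\beta)_xc^x/x!$ be the Meixner weight, $\beta>0$, $0<c<1$. Then
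$$
S_{N4}=\epsilon K_N+\frac{\sqrt{2N(2N+\beta-1)}}{(1-c)\sqrt c}\,
(\epsilon\psi_2)\otimes(\epsilon\psi_1),
$$
where, with $s=\sqrt{2Nc}$ and $t=\sqrt{2N+\beta-1}$,
\begin{equation}\label{psi}
\psi_1(x)=\frac{s\varphi_{2N}(x)-t\varphi_{2N-1}(x)}{x+\beta},\qquad
\psi_2(x)=\frac{t\varphi_{2N}(x)-s\varphi_{2N-1}(x)}{x+\beta-1}.
\end{equation}
For $\beta=1$ the indeterminate value $\psi_2(0)$ is to be read as
$\varphi_{2N}(0)/t$. The kernels $K_N$ and $\epsilon$ are given by
$$
\kappa=-\frac{st}{1-c},\qquad
\epsilon(2m,2m+2l+1)=-\sqrt{c\,\frac{(m+\frac\beta2)_{l+1}\,(m+1)_l}
{(m+\frac{\beta+1}2)_l\,(m+\frac12)_{l+1}}}.
$$

b) Let $w(x)=a^x/x!$ be the Charlier weight, $a>0$. Then
$$
S_{N4}=\epsilon K_N-\sqrt{\frac{2N}a}\,(\epsilon\varphi_{2N})\otimes(\epsilon\varphi_{2N-1}),
$$
and the kernels $K_N$ and $\epsilon$ are given by
$$
\kappa=-\sqrt{2Na},\qquad
\epsilon(2m,2m+2l+1)=-\sqrt{\frac a2\,\frac{(m+1)_l}{(m+\frac12)_{l+1}}}.
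$$
\end{thm}

\section{Main results in the orthogonal case}\label{SecOrth}
Let $w$ satisfy \eqref{r}. Define $W$ by $W(0)=w(0)$ and $W(x-1)W(x)=w(x)$
for $x\geq1$.

\begin{defn}
The \emph{discrete orthogonal ensemble} lives on the configurations
$x_1<\dots<x_{2N}$ in $\Zp$ whose parities alternate, starting from an even
$x_1$. Such a configuration has probability
$$
Z_{N1}^{-1}\prod_{i=1}^{2N}W(x_i)\prod_{i<j}(x_j-x_i).
$$
\end{defn}

\begin{prop}\label{M1}
The matrix $M^{(1)}=\Phi^t\epsilon\Phi$ has positive determinant.
\end{prop}

Set $S_{N1}=\Phi(M^{(1)})^{-1}\Phi^t$.

\begin{thm}\label{K1}
The discrete orthogonal ensemble has the correlation kernel
$$
K_{N1}=\begin{bmatrix}S_{N1}\epsilon&S_{N1}\\
\epsilon S_{N1}\epsilon-\epsilon&\epsilon S_{N1}\end{bmatrix}.
$$
\end{thm}

\begin{thm}\label{Gen1}
The operator $I-[\epsilon,K_N]K_ND$ is invertible on $\Hc_N+\epsilon\Hc_N$,
and
$$
\epsilon S_{N1}=\bigl(I_{\Hc_N+\epsilon\Hc_N}-[\epsilon,K_N]K_ND\bigr)^{-1}K_N.
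$$
\end{thm}

\begin{thm}\label{Rat1}
Suppose that $d_1(0)=0$. Then, for some $n\leq\deg d_1$,
$$
[\epsilon,K_N]K_N=\sum_{i=1}^n\tilde\eta_i\otimes\eta_i,\qquad
\eta_i\in\Hc_N,\quad\tilde\eta_i\in\Hc_N^\perp .
$$
For any such decomposition the matrix
$U_{ij}=\delta_{ij}+(D\eta_i,\tilde\eta_j)$ is invertible, and
$$
S_{N1}=DK_N-\sum_{i,j=1}^n(U^{-1})_{ij}\,(D\tilde\eta_i)\otimes(K_ND\eta_j).
$$
\end{thm}

\begin{cor}\label{One1}
Under the hypothesis of Corollary \ref{One4},
$$
S_{N1}=K_NDK_N=DK_N-\lambda\,\psi_2\otimes\psi_1 .
$$
\end{cor}

\begin{thm}\label{Cl1}
a) For the Meixner weight, with $\psi_1,\psi_2$ as in \eqref{psi},
$$
S_{N1}=DK_N+\frac{\sqrt{2N(2N+\beta-1)}}{(1-c)\sqrt c}\,\psi_2\otimes\psi_1 .
$$
b) For the Charlier weight,
$$
S_{N1}=DK_N-\sqrt{\frac{2N}a}\,\varphi_{2N}\otimes\varphi_{2N-1}.
$$
\end{thm}

\begin{rem}
The Charlier statements correct misprints in \cite{BS}. The coefficient
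$-\sqrt{2N/a}$ is printed there as $+\sqrt{2N/a}$ in Theorem 2.9 and as
$+\sqrt{2N}/a$ in Theorem 3.8. Our value is the one that follows from
Proposition 14.4 and Corollaries 2.8 and 3.7 of that paper. A square root is
also missing from its Charlier formula for $\epsilon$.
\end{rem}

\section{The derivation of the matrix kernels}\label{SecKernels}
Later sections use only Lemma \ref{Inverse} and Propositions \ref{M4} and
\ref{M1} from this one.

\begin{lem}\label{Inverse}
The operator $D$ preserves $\Rc$ and $\Pc$. The kernel $\epsilon$ is
polynomially bounded, so $\epsilon\Rc\subset\Pc$. On $\Rc$ we have
$D\epsilon=\epsilon D=I$.
\end{lem}
\begin{proof}
The first claim holds because $r\in\Pc$. Put $f=W/\sqrt w$, so that
$f(x-1)f(x)=r(x)^{-1/2}$. Since $r$ is rational,
$$
f(x+1)/f(x-1)=\sqrt{r(x)/r(x+1)}=1+O(1/x),
$$
and hence $f$ and $1/f$ lie in $\Pc$. By the definitions,
$D=f^{-1}\Delta f^{-1}$ and $\epsilon=f\,\Upsilon f$. Here
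$(\Delta h)(x)=h(x+1)-h(x-1)$ with $h(-1)=0$, and
$$
(\Upsilon h)(2m)=-\sum_{k\geq m}h(2k+1),\qquad
(\Upsilon h)(2m+1)=\sum_{k\leq m}h(2k).
$$
For $h\in\Rc$, telescoping gives $\Delta\Upsilon h=\Upsilon\Delta h=h$.
\end{proof}

We use the minor summation formula \cite{dB,IW}: if $A$ is an antisymmetric,
polynomially bounded kernel, then
\begin{equation}\label{minor}
\Pf(\Phi^tA\Phi)=\sum_{X\subset\Zp,\ |X|=2N}\det\Phi_X\,\Pf A_X .
\end{equation}
Here $\Phi_X$ consists of the rows $v_x$ of $\Phi$ with $x\in X$, and $A_X$
is the principal submatrix. Indeed, both sides equal $\omega^N/N!$ for the
$2$-form $\omega=\sum_{x<y}A(x,y)\,v_x\wedge v_y$, and all the series converge
absolutely. By Vandermonde's formula,
$$
\det\Phi_X=C\prod_{x\in X}\sqrt{w(x)}\prod_{x<y\text{ in }X}(y-x)
$$
with a constant $C\neq0$.

\begin{proof}[Proof of Propositions \ref{M4} and \ref{M1}]
For finitely supported $\zeta$ put
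$$
D^\zeta=D+\zeta D_+-D_-\zeta,\qquad \epsilon^\zeta=(1+\zeta)\epsilon(1+\zeta).
$$
The kernel $D^\zeta$ is tridiagonal. So $\Pf D^\zeta_X$ vanishes unless
$X=\{x_1,x_1+1,\dots,x_N,x_N+1\}$, and then it equals
$\prod_i(1+\zeta(x_i))\sqrt{r(x_i+1)}$. Thus \eqref{minor} gives
\begin{equation}\label{Pf4}
\Pf(\Phi^tD^\zeta\Phi)=CZ_{N4}\,\E\prod_i(1+\zeta(x_i)).
\end{equation}

Now let $X=\{x_1<\dots<x_{2N}\}$. If $x_1$ is odd, the first row of
$\Upsilon_X$ vanishes. If $x_1,x_2$ are both even, its first two rows agree.
If $x_1$ is even and $x_2$ is odd, the second row has a single nonzero entry,
and $\Pf\Upsilon_X=-\Pf\Upsilon_{X\setminus\{x_1,x_2\}}$. By induction,
$\Pf\Upsilon_X$ equals $(-1)^N$ on the configurations of the orthogonal
ensemble and $0$ elsewhere. Since $f\sqrt w=W$, we obtain
\begin{equation}\label{Pf1}
\Pf(\Phi^t\epsilon^\zeta\Phi)=(-1)^NCZ_{N1}\,\E\prod_i(1+\zeta(x_i)).
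\end{equation}
Put $\zeta=0$ in \eqref{Pf4} and \eqref{Pf1}, and take squares.
\end{proof}

\begin{proof}[Proof of Theorems \ref{K4} and \ref{K1}]
By \eqref{Pf4} and \eqref{Pf1}, the squared expectation equals
$\det\bigl(I+(\Phi^tA\Phi)^{-1}\Phi^t(A^\zeta-A)\Phi\bigr)$, with $A=D$ or
$A=\epsilon$. We have
$$
D^\zeta-D=\begin{bmatrix}I&-D_-\end{bmatrix}\zeta\begin{bmatrix}D_+\\I\end{bmatrix},
\qquad
\epsilon^\zeta-\epsilon=\begin{bmatrix}\epsilon&I\end{bmatrix}G\zeta\begin{bmatrix}I\\\epsilon\end{bmatrix},
\quad G=\begin{bmatrix}I&0\\\zeta\epsilon&I\end{bmatrix}.
$$
Sylvester's identity $\det(I+PQ)=\det(I+QP)$ turns the two determinants into
$$
\det\left(I+\zeta\begin{bmatrix}D_+\\I\end{bmatrix}S_{N4}\begin{bmatrix}I&-D_-\end{bmatrix}\right),
\qquad
\det\left(I+G\zeta\begin{bmatrix}I\\\epsilon\end{bmatrix}S_{N1}\begin{bmatrix}\epsilon&I\end{bmatrix}\right),
$$
both taken over the support of $\zeta$. The first is $\det(I+\zeta K_{N4})$.
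Multiplying the second matrix on the left by $G^{-1}$, which has determinant
$1$, gives $I+\zeta K_{N1}$.
\end{proof}

\section{The general identities}\label{SecGeneral}
To treat the two ensembles together, let $(A,B,S)$ stand for either
$(D,\epsilon,S_{N4})$ or $(\epsilon,D,S_{N1})$. Write
$$
K=K_N,\qquad L=[A,K]K=AK-KAK .
$$
The kernels $A$, $B$, $S$ are antisymmetric, and $BAK=K$ by Lemma
\ref{Inverse}. The same lemma shows that all pairings below converge
absolutely.

The definition of $S$ says that $S=KSK$ and $KAS=K$. Hence $LS=AS-K$. We
record this equation, together with the result of applying $B$ to it:
\begin{equation}\label{key}
AS=K+LS,\qquad S=BK+BLS .
\end{equation}
Also $KBL=K-KBKAK$, so that
\begin{equation}\label{product}
\det\nolimits_{\Hc_N}(I-KBL)=\det M^{(1)}\det M^{(4)}>0 .
\end{equation}

\begin{proof}[Proof of Theorems \ref{Gen4} and \ref{Gen1}]
By \eqref{key}, $(I-LB)AS=AS-LS=K$. The operator $LB=L\cdot KB$ acts on the
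finite-dimensional space $\Hc_N+A\Hc_N$. By Sylvester's identity the
determinant of $I-LB$ on this space is \eqref{product}, so $I-LB$ is
invertible there.
\end{proof}

\section{Proofs of Theorem \ref{Rat4} and Theorem \ref{Rat1}}
Let $d=\deg d_1$, and consider the space
$$
\Vc=\bigl\{d_2(x+1)q(x)\sqrt{w(x)}:\ q\text{ a polynomial},\ \deg q<2N-d\bigr\}.
$$
It lies in $\Hc_N$ and has codimension $n=\min(d,2N)$ there. Since
$d_1(0)=0$, the relation $r(x)d_2(x)=d_1(x)$ holds on all of $\Zp$, and
\eqref{Dp} gives
$$
D\bigl(d_2(x+1)q(x)\sqrt w\bigr)
=\bigl[d_2(x+2)q(x+1)-d_1(x)q(x-1)\bigr]\sqrt w\in\Hc_N .
$$
Thus $D$ maps $\Vc$ onto a subspace $D\Vc$ of $\Hc_N$, and $\epsilon$ maps
$D\Vc$ back onto $\Vc$. In either case, therefore, $L$ vanishes on a subspace
of codimension $n$ in $\Hc_N$. Choose an orthonormal basis
$\psi_1,\dots,\psi_n$ of its orthogonal complement in $\Hc_N$, and put
$\tilde\psi_i=L\psi_i$. Then $L=\sum_i\tilde\psi_i\otimes\psi_i$ is a
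decomposition of the required kind. (In the orthogonal case, read
$\eta_i,\tilde\eta_i,U$ for $\psi_i,\tilde\psi_i,T$.)

Now take any such decomposition. By antisymmetry,
$T_{ij}=\delta_{ij}-(\psi_i,B\tilde\psi_j)$. Since
$KBL=\sum_j(KB\tilde\psi_j)\otimes\psi_j$, Sylvester's identity shows that
$\det T$ is again \eqref{product}. For $v\in\Pc$, equation \eqref{key} reads
$$
Sv=BKv+\sum_jz_j\,B\tilde\psi_j,\qquad z_j=(\psi_j,Sv).
$$
Pairing with $\psi_i$ gives $(Tz)_i=(\psi_i,BKv)=-(KB\psi_i,v)$. Solving for
$z$, we find
$$
S=BK-\sum_{i,j}(T^{-1})_{ij}\,(B\tilde\psi_i)\otimes(KB\psi_j),
$$
which is the formula in both theorems. \qed

\section{Proofs of Corollary \ref{One4} and Corollary \ref{One1}}
From now on $(A,B,S)=(D,\epsilon,S_{N4})$. Suppose that
$L=\lambda\,\psi_2\otimes\psi_1$. Multiplying the second equation in
\eqref{key} by $K$ gives
$$
S-K\epsilon K=K\epsilon LS .
$$
The left side is antisymmetric and the right side has rank at most one, so
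both vanish. Thus $S_{N4}=K\epsilon K$, that is, $(M^{(4)})^{-1}=M^{(1)}$. It
follows that $S_{N1}=KDK=DK-L$, which is Corollary \ref{One1}.

By the antisymmetry of $S$, equation \eqref{key} also reads
$S=\epsilon K-\lambda\,(\epsilon\psi_2)\otimes(S\psi_1)$. Apply this to
$\psi_1$. Since $(S\psi_1,\psi_1)=0$, we get $S\psi_1=\epsilon\psi_1$, and
Corollary \ref{One4} follows. \qed

\section{The Meixner and Charlier ensembles}
The orthonormal Meixner and Charlier polynomials are, respectively,
\begin{align*}
p_k(x)&=(1-c)^{\beta/2}\sqrt{(\beta)_kc^k/k!}\;\,{}_2F_1(-k,-x;\beta;1-c^{-1}),\\
p_k(x)&=e^{-a/2}\sqrt{a^k/k!}\;\,{}_2F_0(-k,-x;\,;-a^{-1}),
\end{align*}
see Koekoek and Swarttouw \cite[Sections 1.9 and 1.12]{KSw}. The two
hypergeometric polynomials have leading coefficients $(1-c^{-1})^k/(\beta)_k$
and $(-a)^{-k}$, which gives the stated values of $\kappa$. The formulae for
$\epsilon$ are \eqref{eps} with $r(x)=x/(c(x+\beta-1))$ and with $r(x)=x/a$.
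By Corollaries \ref{One4} and \ref{One1}, it remains to compute $L=(I-K)DK$.

\begin{proof}[Proof of Theorem \ref{Cl4}, a) and Theorem \ref{Cl1}, a)]
Put $b_k=p_k(-\beta)$. The binomial theorem gives $b_k=c^{-k}p_k(0)$, so
$b_{2N}/b_{2N-1}=t/s$. Write $b_{2N-1}=\rho s$ and $b_{2N}=\rho t$. Put
$g=(1-cr)\sqrt w\in\Rc$, so that
\begin{equation}\label{g}
(x+\beta-1)g(x)=(\beta-1)\sqrt{w(x)},\qquad x\in\Zp .
\end{equation}
By \eqref{Dp},
$$
D\varphi_k=\bigl[p_k(x+1)-c^{-1}p_k(x-1)\bigr]\sqrt w+c^{-1}p_k(x-1)\,g .
$$
The polynomial $p_k(x-1)-b_k$ is divisible by $x+\beta-1$. Therefore
\eqref{g} yields
\begin{equation}\label{Dphi}
D\varphi_k\equiv(1-c^{-1})\varphi_k+c^{-1}b_k\,g
\pmod{\varphi_0,\dots,\varphi_{k-1}}.
\end{equation}
First apply $I-K$ to \eqref{Dphi} for $k<2N$. Then, for arbitrary $k$, pair
\eqref{Dphi} with $\varphi_k$ and use $(\varphi_k,D\varphi_k)=0$. The results
are
\begin{equation}\label{two}
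L=c^{-1}(g-Kg)\otimes\sum_{k=0}^{2N-1}b_k\varphi_k,\qquad
(\varphi_k,g)=\frac{1-c}{b_k}.
\end{equation}

Both factors of $L$ are found from \eqref{CD}. Setting $y=-\beta$ there gives
$$
\sum_{k=0}^{2N-1}b_k\varphi_k=\kappa\rho\,\psi_1 .
$$
Next, multiply \eqref{CD} by $\sqrt{w(x)w(y)}\,g(y)$ and sum over $y$. On the
left write $x-y=(x+\beta-1)-(y+\beta-1)$, and note that $K$ fixes the function
\eqref{g}. On the right use \eqref{two} and $\kappa(1-c)=-st$. We obtain
$$
(x+\beta-1)(Kg-g)
=-st\left(\frac{\varphi_{2N}}{\rho s}-\frac{\varphi_{2N-1}}{\rho t}\right),
$$
that is, $g-Kg=\psi_2/\rho$. This also holds at the exceptional point $x=0$
when $\beta=1$, because \eqref{two} gives
$$
(g-Kg)(0)=1-(1-c)\sum_{k=0}^{2N-1}c^k=c^{2N}=\frac{\varphi_{2N}(0)}{\rho t}.
$$
Hence
$$
L=\frac\kappa c\,\psi_2\otimes\psi_1
=-\frac{\sqrt{2N(2N+\beta-1)}}{(1-c)\sqrt c}\,\psi_2\otimes\psi_1 ,
$$
with $\psi_1\in\Hc_N$ and $\psi_2\in\Hc_N^\perp\cap\Rc$. The two corollaries
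now apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cl4}, b) and Theorem \ref{Cl1}, b)]
Here $r(x)=x/a$. By \eqref{Dp}, $D\varphi_k/\sqrt w$ is a polynomial of
degree $k+1$ with leading coefficient $-\gamma_k/a$. So $L\varphi_k=0$ for
$k<2N-1$, and $L\varphi_{2N-1}=-(\kappa/a)\varphi_{2N}$. This means that
$$
L=\sqrt{2N/a}\;\varphi_{2N}\otimes\varphi_{2N-1},
$$
and the two corollaries apply again.
\end{proof}

\end{document}
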